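\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bt}{b^{(2)}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The mod $p$ Singer conjecture for\\ Gromov--Thurston manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Singer conjecture asserts that the $L^2$-Betti numbers of a closed
aspherical manifold vanish outside the middle dimension. For many fundamental
groups, these numbers are the dimensions of homology groups with coefficients
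in a skew field of fractions of the group algebra. In this form their
definition makes sense over an arbitrary field $F$, and we denote the resulting
invariants of a space $X$ by $\bt_k(X;F)$ (see \S 2). When $F$ has
characteristic $p$, they measure the growth of mod $p$ homology in the finite
covers of $X$. We say that a closed $n$-manifold $X$ has the \emph{Singer
property over $F$} if
\begin{equation}\label{singer}
\bt_k(X;F)=0 \qquad\text{whenever } 2k\neq n .
\end{equation}
The purpose of this paper is to prove \eqref{singer}, over every field, for the
negatively curved manifolds of Gromov and Thurston \cite{GT}.

Let us recall what is known when $\pi_1(X)$ is virtually compact special in the
sense of Haglund and Wise \cite{HW1}. A recent preprint of Choi (see the
introduction to \cite{Ch}) proves \eqref{singer} for all such aspherical
manifolds in characteristic $2$, and hence in characteristic $0$. In odd
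characteristic there is no such general theorem. Indeed, Avramidi, Okun and
Schreve \cite{AOS1,AOS2} have constructed counterexamples for every odd prime,
including some with word hyperbolic fundamental group. On the positive side,
Chen \cite{Ch} has just proved \eqref{singer} over every field for manifolds of
constant negative curvature, extending the theorem of Dodziuk \cite{Do} in
characteristic $0$.

The Gromov--Thurston manifolds are the basic examples, in every dimension
$n\geq 4$, of negatively curved manifolds which are not locally symmetric. They
are obtained from a closed hyperbolic manifold $M$ by branching along a totally
geodesic submanifold $V$ of codimension $2$, and they were cubulated by Giralt
\cite{Gi}. Their $L^2$-Betti numbers were studied in \cite{AOS2}, by comparing
the mod $p$ homology of a cover of $p$-power degree with that of its base. This
comparison is not available when the degree is prime to $p$. The homology of a
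cyclic cover then breaks up according to the characters of the covering group,
and the Singer property of $M$ accounts for the trivial character alone. The
real difficulty lies in the two middle degrees when $n$ is odd.

We get round this difficulty by means of a general inequality. Suppose that $X$
is the union of two subcomplexes $Y$ and $Y'$, and let $DY$ and $DY'$ be their
doubles along $Y\cap Y'$. We prove in \S 3, under hypotheses on the fundamental
groups, that
\begin{equation}\label{cs}
2\,\bt_k(X;F)\leq \bt_k(DY;F)+\bt_k(DY';F)
\end{equation}
for all $k$ and all $F$. The proof consists in bending a local system on $X$
along $Y\cap Y'$, until its chain complex degenerates into those of the two
doubles. The bending is a variant of that of Johnson and Millson \cite{JM}.
Inequalities of a similar shape, for quite different invariants of
$3$-manifolds, occur in \cite{AST} and \cite{CFW}. In \S 4, we use Wise's
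theorem on quasiconvex hierarchies to verify the hypotheses of \eqref{cs} for
convex gluings in negative curvature.

The main results are in \S 5. Let $M$ be a closed hyperbolic manifold with
virtually compact special fundamental group, for example an arithmetic manifold
of simplest type. Assume, as in \cite{GT}, that $V$ lies in a closed embedded
totally geodesic hypersurface. Theorem \ref{main} shows that \emph{every finite
cover of $M$ branched along $V$ has the Singer property over every field}. There
is no condition on the degree, the cover need not be regular, and several
mutually orthogonal branch loci are allowed. Theorem \ref{dihedral} gives the
same conclusion for the dihedral version of the construction, in which the cone
angle need not be a multiple of $2\pi$. We deduce that all these manifolds have
sublinear mod $p$ homology growth outside the middle dimension, and that those
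of odd dimension virtually fibre in the homological sense, over all fields at
once.

Our proof takes Chen's theorem as its starting point, and his argument in turn
uses a preprint of Goel on values of Dirichlet $L$-functions. We explain after
the proof of Theorem \ref{main} what we obtain without these two results. The
method does not apply, as it stands, to a branch locus which lies in no embedded
totally geodesic hypersurface.

\section{Betti numbers over skew fields.}

We fix a field $F$ for the rest of the paper. All skew fields are assumed to
contain $F$ in their centre. By a \emph{complex} we mean a finite CW complex,
which need not be connected. Conditions on fundamental groups are always imposed
on each component, and a map is \emph{$\pi_1$-injective} if it is injective on
fundamental groups for every choice of base point.

Let $E$ be a skew field, and let $\cL$ be a local system of left $E$-vector
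spaces of finite dimension $r\geq 1$ on a complex $X$. We call $r$ the rank of
$\cL$, we write $C(X;\cL)$ for the cellular chain complex, and we put
\[
h_k(X;\cL)=\frac1r\,\dim_E H_k(X;\cL).
\]
The pull-back of $\cL$ under a map will again be denoted by $\cL$. Suppose that
$X$ is connected, with fundamental group $G$ and with $c_k$ cells of dimension
$k$. The boundary maps of the universal cover are given by matrices $A_k$ over
$F[G]$, and $\cL$ is given by a homomorphism $\rho:G\to GL_r(E)$. Then
\begin{equation}\label{ranks}
h_k(X;\cL)=c_k-\frac1r\bigl(\rk_E\rho(A_k)+\rk_E\rho(A_{k+1})\bigr).
\end{equation}

Assume now that $G$ is residually torsion-free nilpotent. Then $G$ has a
bi-invariant total order. We write $E((G))$ for the Malcev--Neumann skew field,
which consists of the formal sums $\sum a_g g$ with $a_g\in E$ and with well
ordered support. The skew subfield generated by $E[G]$ is Hughes-free, so by
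\cite{Hu} it does not depend on the order, up to isomorphism over $E[G]$. In
particular, the rank over $E((G))$ of a matrix over $E[G]$ is independent of the
order. We shall need the following case of a theorem of Jaikin-Zapirain
\cite[Corollary 1.3]{Ja}, according to which this skew subfield is the universal
skew field of fractions of $E[G]$.

\begin{thm}\label{universal}
Let $G$ be residually torsion-free nilpotent, let $E$ be a skew field, and let
$\varepsilon:E[G]\to E$ be the augmentation. For every matrix $B$ over $E[G]$,
we have $\rk_E\varepsilon(B)\leq \rk_{E((G))}B$.
\end{thm}

If $G_0$ has finite index in $G$, then
$F((G))=F((G_0))\otimes_{F[G_0]}F[G]$. Hence, writing $X_0$ for the
corresponding cover of $X$, we have
\[
\dim_{F((G_0))}H_k\bigl(X_0;F((G_0))\bigr)
=[G:G_0]\,\dim_{F((G))}H_k\bigl(X;F((G))\bigr).
\]
This shows that the next definition is independent of the choices made in it.

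\bigskip

\noindent\textbf{Definition.}
A complex is \emph{admissible} if its fundamental group is virtually residually
torsion-free nilpotent. Let $X$ be connected and admissible, and let $X_0\to X$
be a connected cover of finite degree $d$ such that $G_0=\pi_1(X_0)$ is
residually torsion-free nilpotent. We put
\[
\bt_k(X)=\bt_k(X;F)=\frac1d\,\dim_{F((G_0))}H_k\bigl(X_0;F((G_0))\bigr).
\]
If $X$ is not connected, we take the sum over its components.

\bigskip

These numbers are multiplicative in finite covers, and their alternating sum is
$\chi(X)$. By Hughes' theorem, they agree with the $F$-$L^2$-Betti numbers of
\cite{AL} and \cite{Ch} whenever both are defined. The map $g\mapsto g^{-1}$
gives an anti-isomorphism between the Malcev--Neumann skew fields of two opposite
orders. Poincar\'e duality in an orientable finite cover therefore shows that
\begin{equation}\label{pd}
\bt_k(X)=\bt_{n-k}(X)
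\end{equation}
for every admissible closed $n$-manifold $X$.

We shall use two simple lemmas. The first provides a single local system which
computes the invariants of many spaces at once.

\begin{lem}\label{standard}
Let $X$ be a connected admissible complex. There is a local system $\cK$ of
finite rank over a skew field on $X$ with the following property. If $T$ is a
complex and $T\to X$ is $\pi_1$-injective, then $T$ is admissible, and
$h_k(T;\cK)=\bt_k(T)$ for all $k$.
\end{lem}

\begin{proof}
Take $X_0$, $G_0$ and $d$ as in the definition, and put $K=F((G_0))$. Let $\cK$
be the direct image on $X$ of the local system $K$ on $X_0$. It has rank $d$
over $K$. If $T_0\to T$ is the pull-back of $X_0\to X$, then
$H_k(T;\cK)=H_k(T_0;K)$. The fundamental group $H$ of any component of $T_0$
embeds in $G_0$. Hence $H$ is residually torsion-free nilpotent, and $F((H))$ is
a skew subfield of $K$. Extension of scalars from one skew field to another
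preserves the dimensions of homology groups. Thus
$\dim_K H_k(T_0;K)=\bt_k(T_0)=d\cdot\bt_k(T)$, as required.
\end{proof}

The second lemma says that every local system gives an upper bound. Closely
related twisting arguments may be found in \cite{KS}.

\begin{lem}\label{minimal}
Let $X$ be a connected complex whose fundamental group $G$ is residually
torsion-free nilpotent. Then $\bt_k(X)\leq h_k(X;\cL)$ for every local system
$\cL$ of finite rank over a skew field $E$.
\end{lem}

\begin{proof}
Let $\cL$ be given by $\rho:G\to GL_r(E)$. As $F$ is central in $E$, the formula
\[
\Phi\Bigl(\sum a_g g\Bigr)=\sum a_g\,\rho(g)\,g
\]
defines a ring homomorphism $\Phi:F((G))\to M_r\bigl(E((G))\bigr)$. Let $A$ be a
matrix over $F[G]$, and let $s$ be its rank over $F((G))$. Multiplying on both
sides by invertible matrices over $F((G))$, we can reduce $A$ to an identity
matrix of size $s$ bordered by zeros. It follows that $\Phi(A)$ has rank $rs$
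over $E((G))$. But $\Phi(A)$ has its entries in $E[G]$, and its augmentation is
$\rho(A)$. Theorem \ref{universal} gives $\rk_E\rho(A)\leq rs$, and the lemma
now follows from \eqref{ranks}.
\end{proof}

\section{The inequality for doubles.}

Throughout this section, $X$ is a complex which is the union of two subcomplexes
$Y$ and $Y'$, and $S=Y\cap Y'$. We form the doubles
\[
DY=Y\cup_S Y,\qquad DY'=Y'\cup_S Y',\qquad Z=X\cup_S X .
\]
Thus $Z$ is obtained by gluing together along $S$ two copies $Y_1,Y_2$ of $Y$ and
two copies $Y_1',Y_2'$ of $Y'$. We view $DY=Y_1\cup Y_2$ and
$DY'=Y_1'\cup Y_2'$ as subcomplexes of $Z$.

\begin{thm}\label{doubles}
Assume that $S\to X$ is $\pi_1$-injective, and that $Z$ is admissible. Then $X$,
$DY$ and $DY'$ are admissible, and, for all $k\geq 0$,
\[
2\,\bt_k(X)\leq \bt_k(DY)+\bt_k(DY').
\]
\end{thm}

The heart of the proof is the following lemma, which needs no hypothesis on the
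fundamental groups.

\begin{lem}\label{bend}
Let $\cL$ be a local system of rank $r$ on $Z$ over a skew field $E$. Let
$E((t))$ be the skew field of Laurent series in a central variable $t$. Then
there is a local system $\cM$ of rank $2r$ on $X$ over $E((t))$ such that, for
all $k\geq 0$,
\[
2\,h_k(X;\cM)\leq h_k(DY;\cL)+h_k(DY';\cL).
\]
\end{lem}

\begin{proof}
Consider the two chain complexes of $E$-vector spaces
\begin{align*}
P&=C(S;\cL)\oplus C(S;\cL),\\
Q&=C(Y_1;\cL)\oplus C(Y_2;\cL)\oplus C(Y_1';\cL)\oplus C(Y_2';\cL).
\end{align*}
Each of the four summands of $Q$ contains $C(S;\cL)$. We may therefore define a
map $\varphi:P[t]\to Q[t]$ of complexes of $E[t]$-modules by
\begin{equation}\label{phi}
\varphi(a,b)=(a,\;-a+tb,\;b,\;-b+ta).
\end{equation}
Let $N$ be the mapping cone of $\varphi$. It is a bounded complex of finitely
generated free $E[t]$-modules, and we compute its homology at $t=0$ and over
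$E((t))$.

For $t=0$, the map \eqref{phi} becomes $(a,b)\mapsto(a,-a,b,-b)$. This is the
direct sum of the Mayer--Vietoris maps for $Y_1\cup Y_2$ and $Y_1'\cup Y_2'$. It
is injective, with cokernel $C(DY;\cL)\oplus C(DY';\cL)$. Hence
\begin{equation}\label{special}
H_k(N/tN)\cong H_k(DY;\cL)\oplus H_k(DY';\cL).
\end{equation}

We now extend scalars to $E((t))$, keeping the same notation for $\cL$.
Identifying $Y_1$ and $Y_2$ with $Y$, we obtain a local system
$\cL|_{Y_1}\oplus\cL|_{Y_2}$ of rank $2r$ on $Y$. In the same way,
$\cL|_{Y_1'}\oplus\cL|_{Y_2'}$ is a local system on $Y'$. Both restrict to
$\cL\oplus\cL$ on $S$. The formulae
\[
\alpha(a,b)=(a,\,-a+tb),\qquad \alpha'(a,b)=(b,\,-b+ta)
\]
define automorphisms of $\cL\oplus\cL$, because $t$ is central and invertible.
Let $\cM$ be the local system on $X$ obtained by gluing the system on $Y$ to the
system on $Y'$ along $S$ by means of $-\alpha'\circ\alpha^{-1}$. Over $E((t))$,
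the map $\varphi=(\alpha,\alpha')$ is injective, and its cokernel is $C(X;\cM)$.
Hence
\begin{equation}\label{generic}
H_k\bigl(E((t))\otimes_{E[t]}N\bigr)\cong H_k(X;\cM).
\end{equation}

A square matrix over $E[t]$ which is invertible modulo $t$ is invertible over
$E[[t]]$. Thus the rank of each differential of $N$ over $E((t))$ is at least
its rank modulo $t$. It follows that the dimension of \eqref{generic} over
$E((t))$ is at most the dimension of \eqref{special} over $E$. Dividing by $r$,
we obtain the assertion of the lemma.
\end{proof}

We now prove Theorem \ref{doubles}. The maps from $S$ to $Y$ and to $Y'$ are
$\pi_1$-injective, since the map to $X$ is. Up to homotopy, $Z$ is therefore a
graph of spaces with $\pi_1$-injective edge maps. Its vertex spaces are the
components of $S$, $Y_1$, $Y_2$, $Y_1'$, $Y_2'$, and its edge spaces are four
copies of each component of $S$. Each of $X$, $DY$ and $DY'$ corresponds to a
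subgraph. Hence they are all $\pi_1$-injective in $Z$, and in particular they are
admissible.

The inequality is additive over the components of $X$, and it is an equality for
a component which does not meet $S$. So we may suppose that $X$ is connected and
that $S$ is not empty. Let $\widehat X\to X$ be a connected cover of finite
degree $d$, and replace $Y$, $Y'$, $S$ by their preimages in $\widehat X$. Then
$DY$, $DY'$ and $Z$ are replaced by covers of degree $d$, the hypotheses remain
valid, and both sides of the inequality are multiplied by $d$. We may therefore
suppose also that $\pi_1(X)$ is residually torsion-free nilpotent.

The complex $Z$ is now connected. Let $\cK$ be the local system on $Z$ given by
Lemma \ref{standard}, and let $\cM$ be the local system on $X$ obtained from
$\cK$ by Lemma \ref{bend}. Using Lemma \ref{minimal}, we find that
\[
2\,\bt_k(X)\leq 2\,h_k(X;\cM)\leq h_k(DY;\cK)+h_k(DY';\cK)
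=\bt_k(DY)+\bt_k(DY').
\]
This finishes the proof of Theorem \ref{doubles}. \qed

\bigskip

\noindent\textbf{Example.}
Let $S$ be a connected double cover of a wedge of two circles, let $Y$ be the
mapping cylinder of the covering map, and take $Y'=S$. Then $X=Y$ and $DY'=S$,
so that $\bt_1(X)=1$ and $\bt_1(DY')=2$. On the other hand, $Z=DY$ is a circle
bundle over a graph, and $\bt_1(DY)=0$. Thus equality holds in Theorem
\ref{doubles}, although the two terms on the right are different.

\section{Gluing in negative curvature.}

We next describe a class of spaces to which Theorem \ref{doubles} applies. In
this section every complex carries a length metric on each of its components. A
\emph{local isometry} is a map which is locally an isometric embedding, and
spaces obtained by gluing are given the induced length metric.

We use the following standard facts from \cite{BH}. A compact locally
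$\mathrm{CAT}(-1)$ space is aspherical, and its fundamental group is word
hyperbolic. A local isometry from a compact space to such a space is
$\pi_1$-injective, and the image of the fundamental group is quasiconvex
\cite[II.4.14]{BH}. Finally, by Reshetnyak's theorem
\cite[II.11.1, II.11.3]{BH}, the result of gluing $\mathrm{CAT}(-1)$ spaces along
a common complete convex subspace is $\mathrm{CAT}(-1)$, and each of the pieces
is convex in it.

A group is \emph{virtually compact special} if it has a subgroup of finite index
which is the fundamental group of a compact special cube complex. Such a subgroup
embeds in a right-angled Artin group \cite{HW1}. It is therefore residually
torsion-free nilpotent \cite{DK}, and also virtually RFRS in the sense of Agol
\cite{Ag1}. The first part of the next theorem follows from \cite{Ha} or
\cite{SW}. The second is Wise's hierarchy theorem \cite[Theorem 13.3]{Wi} (see
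also \cite[\S 10]{Ag2}).

\begin{thm}\label{wise}
Let $G$ be a word hyperbolic group. {\rm (i)} If $G$ is virtually compact
special, then so is every quasiconvex subgroup of $G$. {\rm (ii)} If $G$ is the
fundamental group of a finite graph of groups with virtually compact special
vertex groups and quasiconvex edge groups, then $G$ is virtually compact special.
\end{thm}

\noindent\textbf{Definition.}
A complex is \emph{good} if it is locally $\mathrm{CAT}(-1)$ and its fundamental
group is virtually compact special.

\bigskip

A good complex is admissible. By (i) of Theorem \ref{wise}, any complex with a
local isometry to a good complex is good. This applies in particular to finite
covers and to locally convex subcomplexes.

\begin{lem}\label{pushout}
Let $T$ be obtained by attaching a complex $T_1$ to a complex $T_2$ along a
cellular map $T_0\to T_2$, where $T_0$ is a subcomplex of $T_1$. Assume that
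$T_1$ and $T_2$ are good, that $T$ is locally $\mathrm{CAT}(-1)$, and that the
three maps $T_i\to T$ are local isometries. Then $T$ is good, and
\begin{equation}\label{mv}
\bt_k(T)\leq\bt_k(T_1)+\bt_k(T_2)+\bt_{k-1}(T_0).
\end{equation}
\end{lem}

\begin{proof}
We may suppose that $T$ is connected. The three maps $T_i\to T$ are
$\pi_1$-injective, and hence so are the maps from $T_0$ to $T_1$ and $T_2$. By
van Kampen's theorem, $\pi_1(T)$ is the fundamental group of a finite graph of
groups. The vertex groups come from the components of $T_1$ and $T_2$. The edge
groups come from the components of $T_0$, and so are quasiconvex. Thus $T$ is
good by (ii) of Theorem \ref{wise}. Now let $\cK$ be the local system on $T$
given by Lemma \ref{standard}. Then \eqref{mv} follows from the exact sequence
\[
H_k(T_1;\cK)\oplus H_k(T_2;\cK)\longrightarrow H_k(T;\cK)
\longrightarrow H_{k-1}(T_0;\cK). \qedhere
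\]
\end{proof}

\begin{prop}\label{convex}
Let $Y$ and $Y'$ be good complexes, each of which contains the same complex $S$,
with the same length metric, as a locally convex subcomplex. Put
$X=Y\cup_S Y'$. Then $X$, $DY$ and $DY'$ are good, and, for all $k\geq 0$,
\[
2\,\bt_k(X)\leq \bt_k(DY)+\bt_k(DY').
\]
\end{prop}

\begin{proof}
Applying Reshetnyak's theorem to small balls centred on $S$, we see that $X$ is
locally $\mathrm{CAT}(-1)$, and that $Y$, $Y'$ and $S$ are locally convex in $X$.
Hence $S\to X$ is $\pi_1$-injective, and $X$ is good by Lemma \ref{pushout}. The
same argument applies to the pairs $(Y,Y)$, $(Y',Y')$ and $(X,X)$ in place of
$(Y,Y')$. Thus $DY$, $DY'$ and $Z=X\cup_S X$ are good, and all the hypotheses of
Theorem \ref{doubles} are satisfied.
\end{proof}

\section{The Singer property for branched covers.}

Let $M$ be a closed hyperbolic manifold of dimension $n$. We do not require $M$
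to be connected or orientable. For the sake of an induction, we count finite sets
and finite unions of circles as hyperbolic manifolds of dimensions $0$ and $1$.
From now on we make the following assumption.

\bigskip

\noindent\textbf{Hypothesis on $M$.}\qquad
$\pi_1(M)$ is virtually compact special.

\bigskip

This holds when $M$ is arithmetic of simplest type \cite{BHW,HW2}, and so for the
manifolds used in \cite{GT}. Our input about constant curvature is the following
case of \cite[Theorem 1.1]{Ch}, which is proved there whenever $n\geq 1$ and
$\pi_1(M)$ is virtually RFRS. It is trivial for $n=0$.

\bigskip

\noindent\textbf{Chen's theorem.}
\emph{Under our hypothesis on $M$, we have $\bt_k(M;F)=0$ for every field $F$,
whenever $2k\neq n$.}

\bigskip

By a \emph{branching system of length $r\geq 0$} in $M$, we mean a family of
closed embedded totally geodesic submanifolds
\[
V_j\subset\Sigma_j\subset M\qquad(1\leq j\leq r),
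\]
possibly disconnected or empty, where $\Sigma_j$ has codimension $1$ and $V_j$
has codimension $2$ in $M$. We impose the following orthogonality condition,
which is vacuous for $r=1$. For $x\in\Sigma_j$, let $\nu_j(x)\subset T_xM$ be the
normal space of $V_j$ if $x\in V_j$, and the normal space of $\Sigma_j$
otherwise. We require that $\nu_i(x)$ and $\nu_j(x)$ be orthogonal whenever
$i\neq j$ and $x\in\Sigma_i\cap\Sigma_j$.

Let $x\in M$, and let $J$ be the set of $j$ with $x\in V_j$. The exponential map
identifies a small ball about $x$ with a ball in an orthogonal sum
$\C^J\oplus\R^{n-2|J|}$, in such a way that, for $j\in J$,
\[
V_j=\{z_j=0\},\qquad \Sigma_j=\{\operatorname{Im}z_j=0\}.
\]

\noindent\textbf{Definition.}
A \emph{branched cover} of $M$, relative to the given system, is a map
$f:X\to M$ from a closed manifold with the following property. Over a small ball
as above, each component of the preimage can be identified with the ball so that
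$f$ fixes the real coordinates and is given on the others by
\begin{equation}\label{model}
z_j=s\,e^{i\theta}\longmapsto s\,e^{id_j\theta}\qquad(j\in J),
\end{equation}
where the $d_j$ are integers $\geq 1$ depending on the component.

\bigskip

We give $X$ the length metric pulled back from $M$. We triangulate $M$ so that
all the $\Sigma_j$ and $V_j$ are subcomplexes, and lift this triangulation to
$X$. The branched covers of Gromov and Thurston have $r=1$.

\begin{thm}\label{main}
Let $X$ be a branched cover of $M$, relative to any branching system. Then $X$ is
a closed aspherical manifold with virtually compact special fundamental group.
For every field $F$, we have
\[
\bt_k(X;F)=
\begin{cases}
0 & \text{if } 2k\neq n,\\
(-1)^k\chi(X) & \text{if } 2k=n.
\end{cases}
\]
\end{thm}

In view of \eqref{pd} and the formula for the Euler characteristic, it is enough
to prove the assertion
\begin{equation}\label{claim}
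X \text{ is good, and } \bt_k(X)=0 \text{ for } 2k>n.
\end{equation}
We do this by induction on $r$, for all $n$ and $M$ at once. If $r=0$, then $X$
is a finite cover of $M$, and \eqref{claim} follows from Chen's theorem. So let
$r\geq 1$, and assume \eqref{claim} for systems of length $r-1$. Put
$\Sigma=\Sigma_r$ and $V=V_r$. We may suppose that $V$ is not empty, since
otherwise the last pair can be omitted from the system.

It suffices to prove \eqref{claim} for a double cover of $X$. We may therefore
pull everything back to the double cover of $M$ defined by the class in
$H^1(M;\Z/2)$ dual to $\Sigma$. After doing this, we have
\[
M=N\cup N',\qquad N\cap N'=\partial N=\partial N'=\Sigma,
\]
where $N$ and $N'$ are compact hyperbolic manifolds with totally geodesic
boundary. Define
\[
Y=f^{-1}(N),\qquad Y'=f^{-1}(N'),\qquad S=f^{-1}(\Sigma),\qquad B=f^{-1}(V).
\]
Then $X=Y\cup_S Y'$. Note that $Y$, $Y'$ and $S$ need not be manifolds. Indeed,
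by \eqref{model}, a small ball about a point of $B$ is divided by $S$ into $2d_r$
sectors of angle $\pi$ in the coordinate $z_r$, and these belong alternately to
$Y$ and to $Y'$.

\begin{lem}\label{half}
The complex $Y$ is good, and $S$ is locally convex in $Y$. Moreover,
$\bt_k(DY)=0$ for $2k>n$, where $DY=Y\cup_S Y$.
\end{lem}

\begin{proof}
Let $\widetilde Y$ be obtained from $Y$ by separating the $d_r$ sectors of $Y$
which meet at each point of $B$. In other words, $\widetilde Y$ is the completion
of $Y\setminus B$ for its length metric. It is a compact manifold with boundary.
The preimage $\widetilde B$ of $B$ lies in $\partial\widetilde Y$, and the map
$\widetilde B\to B$ is a finite covering. Writing $D\widetilde Y$ for the double
of $\widetilde Y$ along its boundary, we have
\begin{equation}\label{three}
Y=\widetilde Y\cup_{\widetilde B}B,\qquad
S=\partial\widetilde Y\cup_{\widetilde B}B,\qquad
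DY=D\widetilde Y\cup_{\widetilde B}B .
\end{equation}

We first apply the inductive hypothesis to $D\widetilde Y$, $B$ and
$\widetilde B$. Both $N$ and $V$ are locally convex in $M$, and so are good. The
double $DN$ of $N$ along $\Sigma$ is a closed hyperbolic manifold, and it is good
by Proposition \ref{convex}. For $j<r$, the submanifolds $\Sigma_j$ and $V_j$
meet $\Sigma$ and $V$ orthogonally. Hence the doubles of their intersections with
$N$ form a branching system of length $r-1$ in $DN$, and their intersections with
$V$ form a branching system of length $r-1$ in $V$. On each sector, the
coordinate $z_r$ is mapped bijectively onto a half-plane. It follows from
\eqref{model} that $D\widetilde Y\to DN$ is a branched cover relative to the
first of these systems, with no branching along $V$. Similarly, $B\to V$ and
$\widetilde B\to V$ are branched covers relative to the second. We conclude that
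$D\widetilde Y$, $B$ and $\widetilde B$ are good, and that
\begin{equation}\label{input}
\bt_k(D\widetilde Y)=0\quad(2k>n),\qquad
\bt_k(B)=\bt_k(\widetilde B)=0\quad(2k>n-2).
\end{equation}

We next check the statements about convexity. The fixed set of an isometry of a
$\mathrm{CAT}(-1)$ space is convex. Now $\partial\widetilde Y$ is the fixed set
of the reflection of $D\widetilde Y$, and $\widetilde B$ is locally the fixed set
of the isometry $z_r\mapsto -z_r$ of a ball in $D\widetilde Y$. So both are
locally convex in $D\widetilde Y$. The same is true of $\widetilde Y$, since a
short geodesic which left it and returned would contain a segment outside
$\partial\widetilde Y$ with both ends in $\partial\widetilde Y$. In particular,
$\widetilde Y$ is good.

By \eqref{three}, a small ball in $Y$ about a point of $B$ consists of $d_r$
balls of $\widetilde Y$, glued along their convex intersections with
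$\widetilde B$. Reshetnyak's theorem shows that $Y$ is locally
$\mathrm{CAT}(-1)$, and that the maps from $\widetilde Y$, $B$ and $\widetilde B$
to $Y$ are local isometries. Hence $Y$ is good by Lemma \ref{pushout}. Take two
points of $S$ in the ball just described. If they lie in the same piece, the
geodesic joining them lies in $S$, because $\partial\widetilde Y$ is locally
convex. If they lie in different pieces, the geodesic passes through $B$, and so
splits into two geodesics of the first kind. Away from $B$, the pairs $(Y,S)$ and
$(\widetilde Y,\partial\widetilde Y)$ are locally the same. Thus $S$ is locally
convex in $Y$.

Finally, the same use of Reshetnyak's theorem shows that Lemma \ref{pushout}
applies to the third decomposition in \eqref{three}. It gives
\[
\bt_k(DY)\leq\bt_k(D\widetilde Y)+\bt_k(B)+\bt_{k-1}(\widetilde B).
\]
If $2k>n$, then $2(k-1)>n-2$, and all three terms on the right vanish by
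\eqref{input}. This proves Lemma \ref{half}.
\end{proof}

Lemma \ref{half} holds equally for $Y'$. The two length metrics which $S$
inherits from $Y$ and $Y'$ agree, as both are pulled back from $\Sigma$. We may
therefore apply Proposition \ref{convex}. It shows that $X$ is good, and that
\[
2\,\bt_k(X)\leq\bt_k(DY)+\bt_k(DY')=0\qquad(2k>n).
\]
This establishes \eqref{claim}, and finishes the proof of Theorem \ref{main}.
\qed

\bigskip

We remark that, for $r=1$, the proof uses the Singer property of only three
hyperbolic manifolds, namely $DN$, $DN'$ and $V$, and that these do not depend on
$X$. By \cite{Do} and \cite[Theorem 4.26]{AL}, they have the Singer property in
characteristic $0$ and in all but finitely many positive characteristics. Thus,
even without Chen's theorem, we obtain Theorem \ref{main} for $r=1$ outside a
finite set of primes, which is the same for all the covers branched along $V$.

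We now turn to the dihedral construction (see \cite{GT} and \cite{Ka}). Let
$m\geq 2$, and suppose that the dihedral group of order $2m$ acts isometrically
on $M$, its two standard generators acting as reflections. We assume that the
action has a fundamental domain $P$ of the following kind. It is a compact
manifold with corners, whose boundary is the union of two totally geodesic faces
$W$ and $W'$, fixed by the two generators respectively. These faces meet exactly
along their common boundary $V$, at the angle $\pi/m$.

For each integer $j\geq m$, let $M_j$ be the closed manifold obtained by
arranging $2j$ copies of $P$ in a cycle about $V$, and gluing consecutive copies
by the identity, alternately along $W$ and along $W'$. Thus $M_m=M$, and $M_j$ is
a hyperbolic cone manifold with cone angle $2\pi j/m$ along $V$.

\begin{thm}\label{dihedral}
For every $j\geq m$, all the conclusions of Theorem {\rm\ref{main}} hold for
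$X=M_j$.
\end{thm}

We shall deduce this from Theorem \ref{main} and the following convexity
property.

\begin{lem}\label{sequence}
For every $j>m$, the manifold $M_j$ is good, and, for all $k\geq 0$,
\begin{equation}\label{midpoint}
2\,\bt_k(M_j)\leq\bt_k(M_{j-1})+\bt_k(M_{j+1}).
\end{equation}
\end{lem}

\begin{proof}
By a \emph{fan of length $a$}, we mean the union of $a$ consecutive copies of
$P$, glued as above. The domain $P$ is locally convex in $M$, and so is good, and
its two faces are locally convex in it. Adding one copy of $P$ at a time, we see
from Reshetnyak's theorem and Lemma \ref{pushout} that every fan is good. The
boundary of a fan is the union of its first and last faces, and the double of a
fan of length $a\geq m$ along its boundary is $M_a$.

We claim that the boundary of a fan of length $a\geq m$ is locally convex. This
is clear away from $V$, so we work in a small ball about a point of $V$. Each of
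the two extreme faces is convex there. It therefore suffices to show that a
geodesic from the first face to the last must meet $V$. If it did not, it would
develop onto a geodesic segment in $\Hyp^n$ which misses a totally geodesic
$\Hyp^{n-2}$, and which turns about it through the angle $a\pi/m\geq\pi$. But
such a segment turns through an angle less than $\pi$, as is evident in the
projective model. This proves the claim.

Now $M_j$ is the union of a fan of length $j-1$ and a fan of length $j+1$, glued
along their common boundary. Both lengths are at least $m$, and the lemma follows
from Proposition \ref{convex}.
\end{proof}

To prove Theorem \ref{dihedral}, note that $V$ lies in the closed embedded
totally geodesic hypersurface fixed by one of the reflections. For each
$d\geq 1$, the natural map $M_{md}\to M$ is thus a branched cover, relative to a
system of length $1$. Fix $k$ with $2k\neq n$. By Theorem \ref{main}, the
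sequence $\bt_k(M_j)$ $(j\geq m)$ vanishes at every multiple of $m$. By
\eqref{midpoint} it is convex, so it is at most $0$ between any two consecutive
multiples. As its terms are non-negative, it vanishes identically. The value for
$2k=n$ is then given by the Euler characteristic, and Theorem \ref{dihedral} is
proved. \qed

\bigskip

We mention two consequences. In both, $X$ denotes a connected manifold as in
Theorem \ref{main} or Theorem \ref{dihedral}.

\begin{cor}\label{growth}
Let $p$ be a prime, and let $\delta>0$. There is a connected finite cover $X_0$
of $X$ with the following property. If $X'$ is a connected finite cover of $X_0$,
of degree $e$ over $X$, then
\[
\dim H_k(X';\Fp)\leq\delta e\qquad(2k\neq n).
\]
Moreover, for every $k$, the $p$-primary torsion subgroup of $H_k(X';\Z)$ is
generated by at most $\delta e$ elements.
\end{cor}

\begin{cor}\label{fibre}
Assume that $n$ is odd. Then a subgroup of finite index in $\pi_1(X)$ has a
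homomorphism onto $\Z$ whose kernel is of type $\mathrm{FP}_n(F)$ for every field
$F$.
\end{cor}

For a connected complex $X$ with virtually RFRS fundamental group, the numbers
$\dim H_k(X';F)/e$ converge to $\bt_k(X;F)$ along the directed set of connected
finite covers \cite[Corollary A.1]{Ch}. Taking $F=\Fp$, we obtain the first
assertion of Corollary \ref{growth}. The number of generators in the second is at
most $\dim H_k(X';\Fp)-\dim H_k(X';\Q)$. So the second assertion follows from the
equality $\bt_k(X;\Fp)=\bt_k(X;\Q)$, which we have proved for all $k$.

Corollary \ref{fibre} follows from the criterion of Fisher, Italiano and Kielak
\cite[Theorem 5.3]{FIK}, which refines those of \cite{Ki} and \cite{Fi} (compare
\cite[Remark 1.4]{Ch}). It provides such a homomorphism for any infinite
virtually RFRS group with a finite classifying space whose $F$-$L^2$-Betti
numbers vanish in degrees $\leq n$ for all prime fields $F$. \qed

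\bigskip

\noindent\textbf{Example.}
We end with the original examples of \cite{GT}. Let $n\geq 4$, and consider the
quadratic form
\[
-\sqrt2\,x_0^2+x_1^2+\cdots+x_n^2
\]
over $\Z[\sqrt2]$. Suitable torsion-free subgroups of finite index in its
orthogonal group give closed orientable hyperbolic manifolds $M$, with totally
geodesic submanifolds $V\subset\Sigma\subset M$ such that $V$ bounds an
orientable submanifold of $\Sigma$. These manifolds are arithmetic of simplest
type, and so satisfy our hypothesis. For each $d\geq 1$ there is a cyclic cover
$X_d\to M$ of degree $d$, totally branched along $V$, and
\[
\chi(X_d)=d\,\chi(M)-(d-1)\,\chi(V).
\]
If $n$ is odd, Theorem \ref{main} shows that $\bt_k(X_d;F)=0$ for all $k$, all
$d$ and all $F$. If $n=2k$, then $\chi(M)$ has sign $(-1)^k$ and $\chi(V)$ has
the opposite sign. The only non-zero invariant is then
\[
\bt_k(X_d;F)=d\,|\chi(M)|+(d-1)\,|\chi(V)|,
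\]
whatever the characteristic of $F$.

\end{document}
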